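# Spin and Parity Sum Rules for B-Decays into K-Resonances and Dileptons

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The division of the inclusive $B\to X_s\ell\bar\ell$ ($\ell=e,\mu,\nu$) rate among hadronic states of different spin $J$ and parity is studied with a light strange quark and without a form factor model. Rates weighted with powers of $m_X^2J(J+1)$ are shown to have a local operator product expansion. At leading order all these moments are fixed by the elastic Isgur-Wise function, and the first one is obtained together with its $1/m_b$ correction. States of natural and unnatural parity contribute equally to the longitudinal rate, and to a spin-weighted transverse rate, to all orders in $\alpha_s$, up to terms of order $m_s/m_b$ and $1/m_b^3$. Using the known hadronic mass moments, we find an upper bound of $(26\pm12)\%$ on the P-wave share of $B\to X_s\nu\bar\nu$. The parity sum rule sharpens this bound for individual channels.

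## 1 Introduction

The transitions $b\to s\ell\bar\ell$ arise in the Standard Model only through loops, which makes them sensitive to new physics. Their inclusive rates are now known very precisely [1]. Experiments, however, reconstruct $X_s$ as a sum of exclusive modes, and $K$ and $K^*(892)$ make up less than half of it. One would therefore like to know what the remainder consists of.

In this paper we ask how the rate is divided among states of different spin and parity. Ahmady, Liu and Fariborz [2] addressed this question by extending an analysis of $B\to K^i\gamma$ [3] to dileptons. They treated the strange quark as heavy and used oscillator wavefunctions. They found that the P-wave mesons $K_0^*(1430)$, $K_1(1270)$, $K_1(1400)$ and $K_2^*(1430)$ carry about 50% of the nonresonant $B\to X_s\ell^+\ell^-$ rate and 41% of $B\to X_s\nu\bar\nu$. The form factor definitions in this approach were later revised [4]. Since then the resonances have been treated one at a time, with light-cone sum rules, large-energy symmetry and quark models [5, 6, 7], while dispersive analyses have concentrated on $K$ and $K^*(892)$ [8].

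The estimates for excited states all depend on a description of the final meson. The operator product expansion (OPE) [9] needs none. It gives the inclusive structure functions, now through order $\alpha_s^3$ [10], and the moments of the hadronic mass [11, 12]. The forward amplitude on which it is based, however, does not resolve $J$.

When the final quark is heavy, the sum rules of Bjorken and Voloshin [13], Uraltsev [14], and Le Yaouanc et al. [15] do distinguish the excited doublets. Chow and Pirjol [16] obtained further ones by inserting conserved quantities, including parity. These works are the closest to ours, and we take from [14, 15] the idea of using a non-forward amplitude. The relation between a form factor slope and a sum over excited states goes back to Cabibbo and Radicati [17]. The heavy quark sum rules rely on the spin symmetry of the final quark, which is not available for $b\to s$.

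We show that this symmetry is not needed. The combination $m_X^2J(J+1)$ is the second Casimir invariant of the Poincaré group, and its moments can be calculated on the same footing as those of $m_X^2$. Our main results are the parity sum rules (8), the spin sum rules (17) and (20), and the bounds (24). To our knowledge, the spin of the hadronic system in an inclusive heavy-to-light decay has not been calculated before.

## 2 Differential decay rates

We use the same effective interaction as [2], in modern notation, and neglect the lepton and strange quark masses. The two lepton chiralities add incoherently. For each of them, a lepton pair of momentum $q$ and polarization $\epsilon$ couples to

$$
j=\bar s\,\Gamma\, b,\qquad 
\Gamma=\not\!\epsilon^{\,*}\Big(C\,P_L+\frac{2\overline m_bC_7}{q^2}\not\!q\,P_R\Big). \tag{1}
$$

For charged leptons $C=C_9^{\rm eff}(q^2)\mp C_{10}$. As in [2], the $c\bar c$ continuum and the $\psi$ and $\psi'$ poles are included in factorized form in $C_9^{\rm eff}$. For neutrinos $C$ is constant and $C_7=0$.

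In the B rest frame, $v=(1,\vec 0)$, we write the hadronic momentum as

$$
p=m_Bv-q=(E,0,0,P),\qquad p_\pm=E\mp P,\qquad m^2=p_+p_- .
$$

The three polarizations produce hadronic helicities $\lambda=0,\pm1$, which do not interfere after integration over the lepton angles. Thus

$$
d\Gamma_\lambda\propto q^2P^2\,dP\,dE\;W_\lambda,\qquad 
W_\lambda={\sum_X}'|A_X|^2,\qquad 
A_X=\frac{\langle X,\lambda|j|B(v)\rangle}{\sqrt{2m_B}}, \tag{2}
$$

where the prime denotes a factor $(2\pi)^3\delta^4(p-p_X)$. The states $X$, including multi-hadron states, are chosen to have definite spin $J$ and parity $\pi_X$. We define

$$
Y=m^2\,[J(J+1)-\lambda^2],\qquad \eta=\pi_X(-1)^J . \tag{3}
$$

Natural parity ($0^+,1^-,2^+,\dots$) corresponds to $\eta=1$, and unnatural parity ($0^-,1^+,2^-,\dots$) to $\eta=-1$. An average over final states at fixed $q^2$ and $\lambda$ is written $\langle\cdots\rangle_\lambda$, and an average over the total rate $\langle\cdots\rangle$.

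To resolve $J$, consider a rotation by an angle $\theta$ about the $y$ axis in the rest frame of $p$. We parametrize it by

$$
\sin(\theta/2)=um,\qquad c=\cos(\theta/2)=\sqrt{1-u^2m^2}.
$$

In the chiral basis, the upper right block of $\not\!k$ is $\hat k=k^0-\vec k\cdot\vec\sigma$, so that $\hat p={\rm diag}(p_+,p_-)$. The rotation acts on spinors as $S={\rm diag}(S_L,S_R)$, with

$$
S_L=\begin{pmatrix}c&up_+\\-up_-&c\end{pmatrix},\qquad 
S_R=(S_L^\dagger)^{-1}=\begin{pmatrix}c&up_-\\-up_+&c\end{pmatrix}. \tag{4}
$$

Indeed, $\det S_L=1$, ${\rm tr}\,S_L=2c$ and $S_L\hat pS_L^\dagger=\hat p$. The rotation takes $v$ into $v'$, where

$$
\omega\equiv v\cdot v'=\tfrac12{\rm tr}\,S_LS_L^\dagger=1+2u^2P^2 .
$$

Let $U$ be the corresponding unitary operator, and $j'=UjU^{-1}=\bar s\Gamma'b$ with $\Gamma'=S\Gamma S^{-1}$. Then $\langle B(v')|j'^\dagger=\langle B(v)|j^\dagger U^{-1}$, and $U$ only rotates the spin of $X$. Hence

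$$
W_\lambda(u)\equiv\frac1{2m_B}{\sum_X}'\langle B(v')|j'^\dagger|X\rangle\langle X|j|B(v)\rangle
={\sum_X}'|A_X|^2\,d^J_{\lambda\lambda}(\theta), \tag{5}
$$

where the Wigner function is

$$
d^J_{\lambda\lambda}=c^{2|\lambda|}\,{}_2F_1\big(|\lambda|-J,\,J+|\lambda|+1;\,1;\,u^2m^2\big)=1-u^2Y+\dots \tag{6}
$$

The coefficient of $u^{2n}$ in (6) is a homogeneous polynomial of degree $n$ in $Y$ and $m^2$. Its term without $m^2$ is $(-Y)^n/(n!)^2$. The Taylor coefficients of $W_\lambda(u)$ therefore determine, recursively, the rate weighted with any polynomial in $Y$ and $m^2$.

These coefficients have an OPE. For fixed $v'$ and $\Gamma'$, the first sum in (5) is the discontinuity of the time-ordered product of $j'^\dagger$ and $j$ across the decay cut in $E$. The OPE of this product is an operator relation, and applies between $B(v)$ and $B(v')$. Each Taylor coefficient in $u$ is a finite sum of derivatives with respect to $v'$ and $\Gamma'$ at the forward point. By (4), these derivatives are multiplied only by polynomials in $E$ and $P$. No new singularity appears in the $E$ plane, and the usual contour argument [9] goes through.

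This is the reason for expanding in $u$. An expansion in $\theta$ would introduce poles at $m^2=0$, where the OPE fails. As for the mass moments, the results apply at fixed $q^2$ away from the endpoint, or after integration over $q^2$.

We next consider parity. The reflection $\mathcal Y:y\to-y$ acts on helicity states as [18]

$$
\mathcal Y|X,\lambda\rangle=\eta(-1)^\lambda|X,-\lambda\rangle,\qquad \mathcal Y|B\rangle=-|B\rangle .
$$

The mirror current $\tilde j=\mathcal Yj\mathcal Y^{-1}$ thus produces $|X,-\lambda\rangle$ with amplitude $-(-1)^\lambda\eta A_X$. Replacing $j'$ by $U\tilde jU^{-1}$ in (5), we obtain

$$
\widetilde W_\lambda(u)=-(-1)^\lambda{\sum_X}'\eta\,|A_X|^2\,d^J_{\lambda,-\lambda}(\theta), \tag{7}
$$

with

$$
d^J_{1,-1}=d^J_{-1,1}=\tfrac12u^2m^2J(J+1)\;{}_2F_1(1-J,\,J+2;\,3;\,u^2m^2).
$$

The Taylor coefficients of (7) have an OPE for the same reason as before. Now $j$ contains $\bar s_L$, whereas $\tilde j^\dagger$ contains $s_R$. Their product is charged under phase rotations of $s_R$, which for $m_s=0$ are a symmetry of every order of perturbation theory. All operators without strange fields therefore have vanishing coefficients. The first allowed operators contain $\bar b$, $b$, $\bar s_L$ and $s_R$, and have dimension six. Expanding (7) in $u$, we conclude that for every polynomial $h(m^2,Y)$

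$$
\boxed{\;\langle\eta\,h\rangle_0=0,\qquad \langle\eta\;m^2J(J+1)\,h\rangle_{\pm1}=0\;} \tag{8}
$$

to all orders in $\alpha_s$. In units of the appropriate power of $m_b$, the corrections are of order $m_s/m_b$ and $\Lambda_{\rm QCD}^3/m_b^3$.

For $h$ independent of $Y$, the first relation restates the familiar equality of vector and axial structure functions, in the spirit of Weinberg's sum rules [19]. The other cases require the non-forward amplitude. No degeneracy of individual parity partners, such as that used in [20], is assumed.

The strange mass effect is small. The free-quark helicity-zero rates for vector ($\eta=-1$) and axial ($\eta=1$) currents are proportional to $(m_b\pm m_s)^2[(m_b\mp m_s)^2-q^2]$. After integration over phase space, their asymmetry is $m_s/m_b\approx2\%$. The four-quark terms have the same $16\pi^2$ enhancement as weak annihilation and may be comparable.

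## 3 Isgur-Wise function and the spin of the hadronic system

We now evaluate (5) at tree level. The strange quark carries momentum $p-l$, where $l=m_Bv-iD$ acts on the initial $b$ field and is of order $\Lambda_{\rm QCD}$. The gluon field strength first enters at second order. Expanding the cut propagator $(\not\!p-\not l)\,\delta((p-l)^2)$ to first order gives

$$
W_\lambda(u)=(M_1-M_2)\,\delta(m^2)-2M_3\,\delta'(m^2). \tag{9}
$$

Here $M_{1,2,3}=\langle B(v')|\bar b\,\bar\Gamma'Z\,\Gamma b|B(v)\rangle/2m_B$, with $Z=\not\!p$, $\not l$ and $\not\!p\,(p\cdot l)$ respectively.

The matrix elements follow from the trace formalism of the heavy quark effective theory [21], applied to the $b$ quark only. Let $\Pi=(1+\not\!v)/2$, $\Pi'=S\Pi S^{-1}$ and $\bar\Lambda=m_B-m_b$. To the order needed, and for any Dirac matrix $G$,

$$
\frac{\langle B(v')|\bar bGb|B(v)\rangle}{2m_B}=\frac{\xi}{2}\,{\rm Tr}[\Pi\Pi'G]+\chi\,{\rm Tr}[(1-\not\!v\not\!v')G], \tag{10}
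$$

$$
\frac{\langle B(v')|\bar bG\,l^\beta b|B(v)\rangle}{2m_B}=\frac12{\rm Tr}\Big[\Pi\Big(a\,\frac{(v+v')^\beta}{1+\omega}-\xi_3\gamma^\beta\Big)\Pi'G\Big],\qquad a=\bar\Lambda\xi+\xi_3 . \tag{11}
$$

The function $\xi(\omega)=1-\rho^2(\omega-1)+\dots$ is the Isgur-Wise function, into which we absorb the $1/m_b$ Lagrangian corrections for $B\to B$. The function $\xi_3(\omega)$ is the usual subleading form factor of $B\to D^{(*)}\ell\bar\nu$, and $\chi$ is of order $1/m_b$.

The $\chi$ term drops out. Its contribution to $M_1$ is $\chi\,{\rm Tr}[(S-\not\!vS\not\!v)\,\bar\Gamma S^{-1}\not\!p\,\Gamma]$, evaluated at $m^2=0$. The first factor equals $2uP\,{\rm diag}(-\sigma_1,\sigma_1)$ and changes $J_z$. The rest conserves $J_z$, because $S^{-1}\not\!p=\not\!p$ at $m^2=0$.

The other traces reduce to $2\times2$ matrices. Since $\Gamma=P_R\Gamma$, only its two lower blocks are nonzero. We call their sum $g$. All four blocks of $\Pi$ equal $1/2$, and so

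$$
{\rm Tr}[\Pi\,O\,\Pi'\,\bar\Gamma'\not\!k\,\Gamma]=\tfrac12\,{\rm tr}[x_O\,g^\dagger S_L^{-1}\hat k\,g], \tag{12}
$$

where $x_O$ is half the sum of the four blocks of $OS$.

With $q_\pm=q^0\mp P$, the longitudinal polarization is $(P,0,0,-q^0)/\sqrt{q^2}$. For $\lambda=0$ and $\lambda=-1$ respectively, (1) gives

$$
g=g_0\begin{pmatrix}r&0\\0&1\end{pmatrix},\qquad g=g_{-1}\begin{pmatrix}0&0\\1&0\end{pmatrix},
$$

$$
|g_0|^2=\frac{|Cq_-+2\overline m_bC_7|^2}{q^2},\qquad 
r=-\frac{Cq_++2\overline m_bC_7}{Cq_-+2\overline m_bC_7},\qquad 
|g_{-1}|^2=2\Big|C+\frac{2\overline m_bC_7}{q_+}\Big|^2. \tag{13}
$$

We set $r=0$ for $\lambda=-1$, so that both cases can be written together. From (4),

$$
\begin{aligned}
x_1&=c+iuE\sigma_2, & x_{\not p}&=cE+ium^2\sigma_2,\\
S_L^{-1}\hat p&=c\hat p-ium^2\sigma_2,\qquad & S_L^{-1}(\hat v+\hat v')&=2(c-iuE\sigma_2).
\end{aligned} \tag{14}
$$

The $\xi_3$ term of $M_2$ has $O=\gamma^\beta$ and $\not\!k\to\gamma_\beta$. Using $\sigma_iN\sigma_i=2\,{\rm tr}N-N$, its $2\times2$ trace becomes

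$$
{\rm tr}(Ng)-{\rm tr}N\,{\rm tr}\,g+|{\rm tr}\,g|^2,\qquad N=S_R\,g^\dagger S_L^{-1}. \tag{15}
$$

We omit the common factor $|g_\lambda|^2/4$ and write $t=p_-+|r|^2p_+$. With $M_1$ and $M_2$ taken at $m^2=0$, the result is

$$
\begin{aligned}
M_1&=\xi\,t,\\
M_2&=a\,\frac{1+|r|^2+2u^2E^2\,{\rm Re}\,r}{1+u^2E^2}-\xi_3\big(1+|r|^2-4\delta_{\lambda0}u^2E^2\big),\\
M_3&=aE\,\frac{c^2t+2u^2Em^2\,{\rm Re}\,r}{1+u^2P^2}-\xi_3\big(c^2Et+2u^2m^4\,{\rm Re}\,r\big).
\end{aligned} \tag{16}
$$

For $\lambda=+1$ only the upper right entry of $g$ is nonzero. The same steps give $M_1=0$, $M_2=a/(1+u^2P^2)-\xi_3$ and $M_3=c^2Ep_+M_2$. The last two cancel in (9), since $2Ep_+\delta'(m^2)=-\delta(m^2)$. This helicity does not contribute at our order.

At leading order (9) and (16) give $W_\lambda(u)=\xi(1+2u^2E^2)\,W_\lambda(0)$. This is proportional to $\delta(m^2)$, so all moments containing a factor $m^2$ vanish at this order. Comparison with (6) then yields

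$$
\boxed{\;\langle Y^n\rangle_\lambda=n!\,(-2E_0^2)^n\,\xi^{(n)}(1)\;}\qquad 
E_0=\frac{m_b}{2}(1-z),\quad z=\frac{q^2}{m_b^2}. \tag{17}
$$

With $\xi$ normalized at a scale of order $m_b$, the relative corrections are of order $\alpha_s(m_b)$ and $\Lambda_{\rm QCD}/m_b$. The result is the same for both helicities and is independent of $C$ and $C_7$.

If $\xi$ is analytic at $\omega=1$, these moments grow at most as $(n!)^2$ times an exponential. By Carleman's criterion they then determine the distribution of $Y$. This distribution has a simple meaning. The form factor $\xi(1+\Delta^2/2m_B^2)$ is the average of the Bessel function $J_0(b_\perp\Delta)$ over the impact parameter $b_\perp$ of the $b$ quark [22]. Eqn. (17) thus says that $\sqrt Y$ is distributed as $m_BE_0\,b_\perp$.

We turn to the $1/m_b$ correction to the first moment. At $u=0$, (9) and (16) give

$$
W_\lambda(0)=(1-\bar\Lambda\,\partial_E)\,[t\,\delta(m^2)],
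$$

where the derivative is taken at fixed $q$ and $P$. At order $u^2$, the variation of $\xi$ contributes $-2\rho^2P^2W_\lambda(0)$, and that of $\xi_3$ cancels. From here on $\xi_3$ and $a=\bar\Lambda+\xi_3$ denote values at $\omega=1$. The remaining coefficients of $u^2$ are

$$
\begin{aligned}
M_2:&\quad -aE^2|1-r|^2+4\delta_{\lambda0}\,\xi_3E^2,\\
M_3:&\quad -aEP^2t-\bar\Lambda Em^2t+2aE^2m^2\,{\rm Re}\,r .
\end{aligned}
$$

Using $m^2\delta'(m^2)=-\delta(m^2)$, and $t=2E$ at $m^2=0$, we find

$$
{\sum_X}'Y|A_X|^2=2\rho^2P^2W_\lambda(0)+\Big[E\big(2\bar\Lambda+2\delta_{\lambda0}\xi_3-a\,{\rm Re}\,r\big)-aP^2\partial_E\Big]\,t\,\delta(m^2). \tag{18}
$$

At fixed $q$, $\partial_E$ is the derivative with respect to the mass of the decaying particle. Hence $W_\lambda(0)$ is the free-quark result for mass $m_b$, for which $q_-=m_b$ and $q_+=q^2/m_b$. By (2), the corresponding $q^2$ spectrum is $\gamma_\lambda\propto q^2|g_\lambda|^2E_0^2/m_b$. Integrating (18) at fixed $q^2$ gives

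$$
\langle Y\rangle_\lambda=2\rho^2E_0^2+E_0\big(2\bar\Lambda+2\delta_{\lambda0}\xi_3-a\,{\rm Re}\,r\big)-\frac{a}{\gamma_\lambda}\frac{\partial(E_0^2\gamma_\lambda)}{\partial m_b}, \tag{19}
$$

where $q^2$ and $\overline m_b$ are held fixed. Since $\partial E_0/\partial m_b=(1+z)/2$, we obtain, with $\hat C_7=\overline m_bC_7/m_b$,

$$
\boxed{\begin{aligned}
\langle Y\rangle_0&=2\rho^2E_0^2+aE_0\Big[\frac{3-5z}{2}-2(1-z)\,{\rm Re}\frac{C}{C+2\hat C_7}\Big],\\
\langle Y\rangle_{-1}&=2\rho^2E_0^2+2\bar\Lambda E_0-aE_0\Big[\frac{3+5z}{2}+(1-z)\,{\rm Re}\frac{2\hat C_7}{zC+2\hat C_7}\Big].
\end{aligned}} \tag{20}
$$

The omitted terms are of order $\alpha_sm_b^2$ and $\Lambda_{\rm QCD}^2$.

We have made two checks. First, the Ward identity requires $\Gamma=\not\!qP_L$ and $\Gamma=P_R$ to give the same $\langle Y\rangle_0$. The former has $r=z$ and $|g_0|^2=m_b^2$, and the latter has $r=1$ and $|g_0|^2=1$. The individual terms of (19) differ, but both sums equal $2\rho^2E_0^2-aE_0(1+5z)/2$.

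Second, the method must reproduce the known sum rules when the final quark has a large mass $m_Q$. In that case $\delta(m^2)$ becomes $\delta(m^2-m_Q^2)$. For $\lambda=-1$ and fixed $w=E/m$, the traces above give

$$
\langle d^J_{11}\rangle=c^2\xi(\omega),\qquad 
\langle(m-m_Q)\,d^J_{11}\rangle=c^2w\Big[\frac{2a(\omega)}{1+\omega}-\xi_3(\omega)\Big],
$$

with $\omega=1+2(w^2-1)\sin^2(\theta/2)$. At first order in $w-1$ only $d^1_{11}=c^2$ and $d^2_{11}=c^2[1-4\sin^2(\theta/2)]$ occur. A tensor meson with excitation energy $\Delta E$ is produced with probability $3(w-1)|\tau_{3/2}|^2$, where $\tau_{3/2}$ is its Isgur-Wise function at zero recoil. Comparing the $\sin^2(\theta/2)$ terms, we find

$$
\rho^2=3\sum|\tau_{3/2}|^2,\qquad \bar\Lambda+\xi_3=6\sum\Delta E\,|\tau_{3/2}|^2 .
$$

These are exactly the combinations of the sum rules of [13, 14, 15] in which $\tau_{1/2}$ cancels.

## 4 Total decay rates

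For numerical results we choose the neutrino mode, which is free of charm loops. The normalized longitudinal and transverse spectra are $2(1-z)^2$ and $4z(1-z)^2$. Integrating (20) with $C_7=0$ gives

$$
\langle Y\rangle=\frac{4}{15}\rho^2m_b^2-\frac{m_b}{60}\,(11\bar\Lambda+23\,\xi_3). \tag{21}
$$

We use the kinetic scheme parameters [23]

$$
m_b=4.573\ {\rm GeV},\qquad \mu_\pi^2=0.454\ {\rm GeV}^2,\qquad \mu_G^2=0.288\ {\rm GeV}^2,
$$

$$
\rho_D^3=0.176\ {\rm GeV}^3,\qquad \rho_{LS}^3=-0.113\ {\rm GeV}^3 .
$$

The ranges $\rho^2=1.2\pm0.2$ and $\xi_3/\bar\Lambda=0.5\pm0.2$ are representative of fits to $B\to D^{(*)}\ell\bar\nu$ [24]. They give $\langle Y\rangle=5.5\pm1.1\ {\rm GeV}^2$, where the error is parametric only.

Following [2], let $R_X$ be the ratio of an exclusive rate to the inclusive one, and let $F_X$ be the longitudinal fraction of that channel. The inclusive branching fraction is $BR(B^0\to X_s\nu\bar\nu)=(3.35\pm0.10)\times10^{-5}$ [1]. In units of $|V_{tb}V_{ts}|^2$, those for $K^0$ and $K^{*0}$ are $(2.66\pm0.08)\times10^{-3}$ and $(5.9\pm0.8)\times10^{-3}$ [25]. With $|V_{tb}V_{ts}|=0.0414$, and $F_{K^*}$ from [26], we have

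$$
R_K=0.136\pm0.006,\qquad R_{K^*}=0.30\pm0.04,\qquad F_{K^*}=0.47\pm0.03. \tag{22}
$$

At leading order two thirds of the rate is longitudinal, and (8) divides this part equally between the two values of $\eta$. The resulting composition is shown in Table 1.

To limit the part carried by the low resonances we use positivity, as in earlier inclusive bounds on form factors [27]. For $m_s=0$, and apart from valence weak annihilation, the hadronic mass moments are those of $B\to X_u\ell\bar\nu$. They were calculated in [12] through orders $\alpha_s^2\beta_0$ and $1/m_b^3$. Without cuts, the mean and variance of $m^2$ quoted there are $2.179\ {\rm GeV}^2$ and $2.832\ {\rm GeV}^4$, with theoretical errors of 8% and 20%. Shifting to our parameters with Tables 3 and 4 of that paper, we get

$$
U_1=\langle m^2\rangle=2.28\pm0.20\ {\rm GeV}^2,\qquad U_2=\langle m^4\rangle-U_1^2=2.77\pm0.60\ {\rm GeV}^4. \tag{23}
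$$

The errors have been enlarged slightly to allow for those of the parameters.

Let $f(m^2)=(s_1-m^2)^2$ and $-1\le\kappa\le1$. The weight $(1+\kappa\,\eta\,\delta_{\lambda0})f$ is non-negative for every final state. By (8) its average does not depend on $\kappa$, and so equals $U_2+(s_1-U_1)^2$. We keep $K$, $K^*(892)$ and any set $\mathcal S$ of other states, and drop the rest. This gives

$$
\boxed{\begin{aligned}
\sum_{X\in\mathcal S}(1+\kappa\eta_XF_X)R_Xf(m_X^2)\le{}& U_2+(s_1-U_1)^2-(1-\kappa)R_Kf(m_K^2)\\
&-(1+\kappa F_{K^*})R_{K^*}f(m_{K^*}^2).
\end{aligned}} \tag{24}
$$

Since $f$ is convex, $m_X^2$ may be read as the mean squared mass of a broad state or of a group of states.

We take $s_1=6\ {\rm GeV}^2$. Then, in GeV$^4$,

$$
U_2+(s_1-U_1)^2=16.61,\qquad R_Kf(m_K^2)=4.50,\qquad R_{K^*}f(m_{K^*}^2)=8.11 .
$$

For $\kappa=0$ the right-hand side of (24) is $4.0\pm1.9\ {\rm GeV}^4$, with errors added in quadrature. The four P-wave mesons have $m_X^2\le2.05\ {\rm GeV}^2$, so that $f\ge15.6\ {\rm GeV}^4$. Therefore

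$$
\sum_{\rm P\text{-}wave}R_X\le(26\pm12)\% . \tag{25}
$$

The same limit holds for any set of states other than $K$ and $K^*(892)$ whose mean $m^2$ is at most $2.05\ {\rm GeV}^2$.

The unshifted moments of [12] would give 31% in (25). Choosing $s_1=4.3\ {\rm GeV}^2$ lowers our central value to 19%, but enlarges the error. For $\kappa=\pm1$ the parity sum rule doubles the weight of the longitudinal rate in one class of states. These bounds are listed in Table 2, where an additional error of 3% of $\langle f\rangle$ is allowed for the corrections to (8).

## 5 Concluding remarks

Subtracting $K$ and $K^*(892)$ from the inclusive rate limits the P-wave share to $(56\pm4)\%$. Eqn. (25) lowers the central value of this limit by a factor of two, without using any form factor of an excited state. The P-wave estimate of [2] for the neutrino mode, 41%, lies 1.2 times the quoted error above our bound. The eight excited channels of [2] add up to 50% with a mean $m^2$ of $1.99\ {\rm GeV}^2$, which exceeds the bound by twice the error.

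Table 2 is also relevant to later calculations. Light-cone sum rules give a central value of about $2\times10^{-6}$ for $BR(B\to K_1(1270)\mu^+\mu^-)$ [5], roughly half of the inclusive rate. A similar share in the neutrino mode would be about three times our limit, even for purely transverse polarization.

The spin sum rules show that low partial waves cannot saturate the rate in the heavy quark limit. At tree level $\langle m^2\rangle_\lambda=2\bar\Lambda E_0$, so the $m^2$-weighted mean of $J(J+1)$ is $\rho^2E_0/\bar\Lambda$ at leading power. Since $\rho^2\ge3/4$ [14], it grows linearly with $m_b$.

Eqns. (8), (17) and (20) hold for charged leptons as well, including the factorized $\psi$ and $\psi'$ contributions. They also apply to the dipole part of $B\to X_s\gamma$, for which (20) reduces to $\langle Y\rangle=\rho^2m_b^2/2-m_b(\bar\Lambda+5\xi_3)/4$. They can be tested by partial wave analyses, and they constrain the hadronization models used in sum-of-exclusive measurements.

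Finally, we note the limits of these results. The sum rules constrain the whole tower of states, but give only upper bounds for a single resonance. We have not calculated the $\alpha_s$ corrections to (17) and (20), or nonfactorizable charm effects. The numerical bounds refer to $B\to X_s\nu\bar\nu$ and to the $|C_{10}|^2$ part of the charged lepton rate. Extending them to the full charged lepton rate requires the corresponding inputs in (24). The largest error in (25) comes from $U_1$, and the structure functions of [10] should help to reduce it.

---

| Class | Inclusive share | $K$ or $K^*(892)$ | All other states | P-wave members |
|---|---|---|---|---|
| $\lambda=0,\ \eta=-1$ | 33.3 | $13.6\pm0.6$ | 20 | $K_1(1270)$, $K_1(1400)$ |
| $\lambda=0,\ \eta=+1$ | 33.3 | $14.1\pm2.1$ | 19 | $K_0^*(1430)$, $K_2^*(1430)$ |
| $\lambda=\pm1$ | 33.3 | $15.9\pm2.3$ | 17 | $K_1(1270)$, $K_1(1400)$, $K_2^*(1430)$ |

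Table 1: Composition of $B\to X_s\nu\bar\nu$ (in %). The equality of the first two inclusive shares holds to all orders in $\alpha_s$. Their common value is given at leading order.

| Quantity | $\kappa$ | Right-hand side of (24) (GeV$^4$) | Smallest $f$ (GeV$^4$) | Upper bound (%) |
|---|---|---|---|---|
| Sum of $R$ over the four P-wave mesons | $0$ | $4.0\pm1.9$ | 15.6 | $26\pm12$ |
| $(1+F)R$ for $K_1(1270)$ | $-1$ | $3.3\pm1.8$ | 19.2 | $17\pm10$ |
| $2R_{K_0^*}+(1+F_{K_2^*})R_{K_2^*}$ | $+1$ | $4.7\pm2.3$ | 15.6 | $30\pm15$ |

Table 2: Upper bounds on the P-wave shares of $B\to X_s\nu\bar\nu$, for $s_1=6\ {\rm GeV}^2$.
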